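\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\shEnd}{\mathcal{E}\!\mathit{nd}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\bx}{{\bar{x}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
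\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Azumaya algebras on normal surfaces]
{Azumaya algebras on normal surfaces by two elementary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Schr\"oer's theorem that every cohomological Brauer
class on a separated geometrically normal surface comes from an Azumaya
algebra. Two elementary transformations, obtained from Tsen's Theorem and the
Chinese Remainder Theorem, make a twisted sheaf free at all singular points.
\end{abstract}

\maketitle

\section*{Introduction}

An Azumaya algebra on a scheme $X$ determines a class in the \'etale cohomology
group $H^2(X,\GG_m)$. These classes form the \emph{Brauer group} $\Br(X)$. For
quasicompact $X$ it lies in the torsion subgroup of $H^2(X,\GG_m)$, which is the
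\emph{cohomological Brauer group} $\Br'(X)$. The problem of comparing the two
goes back to Grothendieck \cite{GB}. They agree in the following cases, among
others:
\begin{enumerate}
\item
Regular surfaces (Grothendieck \cite{GB}, following Auslander and Goldman
\cite{AG}).
\item
Affine schemes (Gabber \cite{Gabber}), and schemes with an ample line bundle
(Gabber, see de Jong \cite{deJong}).
\item
Separated geometrically normal surfaces (Schr\"oer \cite{Schroeer 2001}, with
contributions of Gabber).
\item
Separated two-dimensional algebraic spaces of finite type over a field (Mathur
\cite{Mathur 2022}, see also \cite{Mathur 2021}).
\end{enumerate}

\noindent
They may differ for normal surfaces that are not separated \cite{EHKV}. Here a
\emph{surface} is a two-dimensional scheme of finite type over a field. My
purpose is to give an elementary proof of (3).

\begin{maintheorem}[Schr\"oer]
If $X$ is a separated geometrically normal surface over an arbitrary field,
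then every class in $\Br'(X)$ belongs to $\Br(X)$.
\end{maintheorem}

The difficulty is that such a surface need not have any nontrivial line bundle
\cite{Schroeer 1999}, and its singular points need not lie in a common affine
open subset. The proof in \cite{Schroeer 2001} passes to a resolution of
singularities. It relies on Nagata compactification, Artin approximation, and a
study of vector bundles on the formal neighborhood of the exceptional curve.

The shortest earlier proof that I know is Mathur's (\cite{Mathur 2022},
Section 3 of the arXiv version). He removes finitely many regular points so
that $X$ becomes the union of an affine open subset and an affine curve. The
Tannaka duality of Hall and Rydh \cite{HR 2019} provides an affine flat
neighborhood of the curve, and Gabber's theorem on affine schemes provides
twisted vector bundles on both pieces. These are made to agree on the overlap
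by $K$-theory, and then glued by the Mayer--Vietoris theorem of \cite{HR 2023}.

The proof below needs none of these tools. In particular, it does not assume
$\Br=\Br'$ for affine schemes or for local rings. Apart from the language of
twisted sheaves and textbook commutative algebra, it uses two classical facts
on curves: finite subsets of a separated curve have affine neighborhoods, and
Tsen's Theorem. It does not recover the greater generality of (4).

The idea is as follows. A Brauer class over an algebraically closed field
vanishes on curves. So a twisted sheaf can be mapped to an ordinary sheaf
supported on an affine curve, with prescribed jets at finitely many points, and
these jets determine the stalks of the kernel. Start with a twisted sheaf whose
rank $r$ kills the Brauer class. A first kernel has stalks
$\O^{\oplus r-1}\oplus\shN$ at the singularities, for one global ideal
$\shN\subset\O_X$. After dualizing, a second kernel replaces $\shN^\vee$ by
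$\O$.

Several ingredients are borrowed. Maruyama's elementary transformations were
brought to this problem by Schr\"oer, and the use of twisted sheaves follows de
Jong \cite{deJong} and Lieblich \cite{Lieblich}. Making a curve affine by
discarding regular points, and recovering these by reflexivity, is also part of
Mathur's argument. Schr\"oer and Vezzosi \cite{SV} apply Bourbaki sequences at
the singular points in their proof of the resolution property (compare Gross
\cite{Gross}). In another proof of that paper they use two elementary
transformations separated by a dualization. What I believe to be new is
Proposition \ref{transformation}, together with its use in Theorem
\ref{equal}.

Section 1 collects what we need on twisted sheaves. Section 2 constructs the
elementary transformations, and Section 3 proves the Theorem. The short
Section 4 gives a direct proof of the application made in
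\cite{Schroeer 2001}, that proper normal surfaces carry nonfree vector bundles.

\section{Azumaya algebras via twisted sheaves}
\label{twisted}

This section fixes the language; details may be found in \cite{Lieblich}
Section 3.1 and \cite{deJong} Section 2. Let $X$ be a noetherian scheme, let
$\alpha\in H^2(X,\GG_m)$, and choose a $\GG_m$-gerbe $\shX\ra X$ with class
$\alpha$. A \emph{twisted sheaf of weight $d$} on $X$ is a coherent sheaf on
$\shX$ on which the inertia group $\GG_m$ acts by $d$-th powers. For a
noetherian $X$-scheme $Y$, twisted sheaves on $Y$ refer to the gerbe
$\shX\times_XY$. We use the following formal properties.
\begin{enumerate}
\item[(a)]
Twisted sheaves of weight zero are ordinary coherent sheaves. Weights add under
tensor products and subtract under $\shHom$. Subsheaves, inverse images and
direct images retain the weight.
\item[(b)]
If $d\alpha$ vanishes on $Y$, there is an invertible twisted sheaf of weight
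$d$ on $Y$. Tensoring with its inverse turns twisted sheaves of weight $d$ on
$Y$ into ordinary coherent sheaves.
\item[(c)]
If $\shV$ is a locally free twisted sheaf on $X$ of weight one and everywhere
positive rank, then $\shEnd(\shV)$ is an Azumaya algebra with class $\alpha$.
\end{enumerate}
By (b), twisted sheaves are ordinary sheaves locally for the \'etale topology.
Rank, torsion-freeness, reflexivity and local freeness are understood in this
sense.

\begin{lemma}
\label{existence}
If $X$ is integral and normal, there is a torsion-free twisted sheaf on $X$ of
weight one and positive rank.
\end{lemma}

\begin{proof}
The class $\alpha$ vanishes on some finite extension $K'$ of the function
field. Take an invertible twisted sheaf of weight one on $\Spec(K')$. Its
direct image is a nonzero torsion-free quasicoherent sheaf of weight one on
$\shX$. On a noetherian algebraic stack, each quasicoherent sheaf is the union
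of its coherent subsheaves (\cite{LMB} Prop.\ 15.4). Any nonzero coherent
subsheaf will do.
\end{proof}

\section{Elementary transformations with prescribed stalks}
\label{transformations}

Throughout this section, $X$ is a separated integral normal surface over an
algebraically closed field $k$, and $\alpha\in H^2(X,\GG_m)$ is fixed. The
singular locus $S=\Sing(X)$ is a finite set of closed points.

For $x\in S$, let $(R_x,\maxid_x)$ be the henselization of $\O_{X,x}$. This is
a normal noetherian local domain of dimension two. It is strictly henselian, so
$\alpha$ vanishes on it. Fix an invertible twisted sheaf of weight one on
$\Spec(R_x)$. Using its powers as in (b), we regard the inverse image of any
twisted sheaf $\shE$ as a finitely generated $R_x$-module $\shE_\bx$, called
the \emph{stalk}. By flatness, taking stalks is exact, commutes with $\shHom$,
and preserves torsion-freeness. A torsion-free stalk is free at each nonmaximal
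prime of $R_x$, since the local ring there is a field or a discrete valuation
ring.

We begin with a standard application of Nakayama's Lemma.

\begin{lemma}
\label{perturbation}
Let $(R,\maxid)$ be a noetherian local ring, and $q:M\ra T$ a homomorphism of
finitely generated modules. Suppose that $M_\primid$ is free and $q_\primid$ is
surjective for all primes $\primid\neq\maxid$. Then there is an integer $c>0$
such that $\ker(q')\simeq\ker(q)$ for all $q'\in q+\maxid^c\Hom(M,T)$.
\end{lemma}

\begin{proof}
The map $\End(M)\ra\Hom(M,T)$, $h\mapsto q\circ h$ is surjective at all primes
$\primid\neq\maxid$. Hence its image contains $\maxid^{c-1}\Hom(M,T)$ for some
$c>0$. Each $q'$ as in the statement then has the form $q'=q\circ(1+h)$ with
$h\in\maxid\End(M)$. By Nakayama's Lemma, $1+h$ is surjective, hence an
automorphism of $M$. It carries $\ker(q')$ onto $\ker(q)$.
\end{proof}

We also need two facts on a separated $k$-scheme $C$ of finite type and
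dimension $\leq1$, which may be reducible and nonreduced.
\begin{enumerate}
\item[(d)]
Each finite subset of $C$ lies in an affine open subset (\cite{Stacks} Tag
09NN).
\item[(e)]
If $C$ is affine, then $H^2(C,\GG_m)=0$.
\end{enumerate}
Statement (e) is Tsen's Theorem, in the form of \cite{GB} III, Cor.\ 1.2.
Nilpotents do not affect it, because a square-zero ideal $\shI$ satisfies
$1+\shI\simeq\shI$ and has no higher cohomology.

\begin{proposition}
\label{transformation}
Let $\shE$ be a torsion-free twisted sheaf on $X$ of any weight $d$, and $\shT$
an ordinary coherent $\O_X$-module of rank zero. For each $x\in S$, let
$q_x:\shE_\bx\ra\shT_\bx$ be an $R_x$-linear map with cokernel of finite
length. Then there is a twisted subsheaf $\shE'\subset\shE$ with
$\shE'_\bx\simeq\ker(q_x)$ for all $x\in S$.
\end{proposition}

\begin{proof}
Choose an integer $c$ so that Lemma \ref{perturbation} holds for all $q_x$. The
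annihilator $\shI$ of $\shT$ defines a closed subscheme $C\subset X$ of
dimension $\leq1$. By (d), there is an affine open subscheme $C_0=\Spec(A)$ of
$C$ containing $S\cap C$. By (e) and (b), there is an invertible twisted sheaf
$\shW$ of weight $d$ on $C_0$. Set $\shT'=\shT|_{C_0}\otimes\shW$. Then
$\shHom(\shE|_{C_0},\shT')$ has weight zero, so it is the coherent sheaf on
$C_0$ attached to the $A$-module
$$
H=\Hom(\shE|_{C_0},\shT').
$$

Let $x\in S\cap C$. The henselization of $A$ at $x$ is the local ring
$R_x/\shI_\bx$, over which $\shW$ becomes free. Choosing a generator, we
identify $\shT'_\bx$ with $\shT_\bx$. Flat base change now gives
$$
H_x:=H\otimes_A R_x/\shI_\bx=\Hom_{R_x}(\shE_\bx,\shT_\bx).
$$
Henselization does not change the quotients by powers of the maximal ideal. So
the Chinese Remainder Theorem for $A$ shows that
$$
H\lra\prod_{x\in S\cap C}H_x/\maxid_x^cH_x
$$
is surjective. Choose $q\in H$ mapping to the classes of the $q_x$.

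Let $i:C_0\ra X$ be the inclusion, and let $\shE'$ be the kernel of the map
$\shE\ra i_*(\shT')$ adjoint to $q$. This is a quasicoherent subsheaf of
$\shE$, hence coherent. Over the open neighborhood $X-(C-C_0)$ of $S$, the
morphism $i$ is a closed embedding. For $x\in S\cap C$, the stalk $\shE'_\bx$
is therefore the kernel of the image of $q$ in $H_x$. It is isomorphic to
$\ker(q_x)$ by the choice of $c$. For $x\in S-C$, both $\shE'_\bx$ and
$\ker(q_x)$ are equal to $\shE_\bx$.
\end{proof}

\section{Twisted vector bundles on normal surfaces}

To apply Proposition \ref{transformation}, we need suitable local maps $q_x$.
They come from a special case of \cite{Bourbaki} \S4, no.\ 9, Thm.\ 6, whose
proof I include. For a module or sheaf $M$ of rank $r$, write
$\det(M)=(\bigwedge^rM)^{\vee\vee}$.

\begin{lemma}[Bourbaki]
\label{bourbaki}
Let $R$ be a normal noetherian local domain of dimension two containing an
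infinite field $k$, and $M$ a finitely generated torsion-free $R$-module of
rank $r>0$. Then there is an exact sequence
$$
0\lra R^{\oplus r-1}\lra M\stackrel{p}{\lra}\det(M)
$$
in which $p$ has cokernel of finite length.
\end{lemma}

\begin{proof}
The punctured spectrum $U$ of $R$ is regular and one-dimensional, so $M$ is
locally free on $U$. Suppose $r\geq2$. Choose $v\in M$ that is generically
nonzero; it has finitely many zeros on $U$. The $k$-vector space $M$ is not a
finite union of proper subspaces. Hence some $w\in M$ is generically
independent of $v$ and nonzero at each zero of $v$. The elements $v,w$ are
dependent at only finitely many points of $U$, and at each such point
$v+\lambda w$ vanishes for at most one $\lambda\in k$. So some
$v_1=v+\lambda w$ has no zeros on $U$.

This argument used only that $M$ is locally free of rank $\geq2$ on $U$.
Repeating it with $M/Rv_1$, and so on, we find $v_1,\ldots,v_{r-1}\in M$ that
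are independent at every point of $U$. They generate a free submodule
$F\subset M$ (zero if $r=1$). Set $p(u)=v_1\wedge\ldots\wedge v_{r-1}\wedge u$.
On $U$, this map is surjective with kernel $F$. Hence its cokernel has finite
length. Since $M$ is torsion-free and $R$ is normal, we have
$F\subset\ker(p)\subset\Gamma(U,\widetilde{F})=F$.
\end{proof}

\begin{theorem}
\label{equal}
The equality $\Br(X)=\Br'(X)$ holds for every separated geometrically normal
surface $X$ over a field $k$.
\end{theorem}

\begin{proof}
Let $\alpha\in\Br'(X)$. By (c), we have to find a locally free twisted sheaf of
weight one and everywhere positive rank. If such a sheaf exists on
$X\otimes\bar{k}$, it is defined on $X\otimes k'$ for some finite extension
$k\subset k'$. Its direct image under the finite flat surjection
$X\otimes k'\ra X$ is then such a sheaf on $X$ (compare \cite{Gabber} Chap.\
II, Lemma 4). So we may assume that $k$ is algebraically closed. Treating the
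connected components separately, we may also assume that $X$ is integral. Let
$K$ be its function field, and $S=\Sing(X)$.

It suffices to construct a twisted sheaf $\shF$ of weight $-1$ and positive
rank whose stalks at $S$ are free. Indeed, $\shF^\vee$ then has weight one and
free stalks at $S$. It is locally free at all other points as well, because
reflexive modules over regular local rings of dimension $\leq2$ are free.

By Lemma \ref{existence}, there is a torsion-free twisted sheaf $\shE$ of
weight one and rank $r>0$. If $S$ is empty, take $\shF=\shE^\vee$. Otherwise we
are in the situation of Section \ref{transformations}, and we obtain $\shF$ in
two steps.

\medskip
\emph{First transformation.}
Since $\alpha$ is torsion, we may replace $\shE$ by a direct sum of copies and
assume $r\alpha=0$. By (b), there is an invertible twisted sheaf $\shM$ of
weight $r$ on $X$. Then $\shL=\det(\shE)\otimes\shM^\vee$ is an ordinary
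torsion-free sheaf of rank one, with stalks $\shL_\bx\simeq\det(\shE_\bx)$.
Embed $\shL$ into the constant sheaf $K$. For each $x\in S$, Lemma
\ref{bourbaki} gives an exact sequence
$$
0\lra R_x^{\oplus r-1}\lra\shE_\bx\stackrel{p_x}{\lra}\shL_\bx
$$
such that the image of $p_x$ contains $\maxid_x^n\shL_\bx$ for some $n$. In
particular, this image contains a nonzero element $f_x$ of the Zariski stalk
$\shL_x\subset K$. Consider the finite intersection of fractional ideals
$$
\shN=\O_X\cap\shL\cap\bigcap_{x\in S}f_x\O_X\ \subset\ K.
$$
This is a nonzero coherent ideal of $\O_X$ contained in $\shL$. The map $p_x$
has a section over the free module $R_xf_x$, and hence over the submodule
$\shN_\bx\subset R_xf_x$. Thus
$p_x^{-1}(\shN_\bx)\simeq R_x^{\oplus r-1}\oplus\shN_\bx$. Now apply
Proposition \ref{transformation} to $\shT=\shL/\shN$ and the composite maps
$\shE_\bx\ra\shL_\bx\ra\shT_\bx$. The result is a twisted sheaf $\shE'$ of
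weight one with
$$
\shE'_\bx\simeq R_x^{\oplus r-1}\oplus\shN_\bx\quad\text{for all }x\in S.
$$

\medskip
\emph{Second transformation.}
The dual sheaf $(\shE')^\vee$ is torsion-free of weight $-1$. The inclusion
$\shN\subset\O_X$ dualizes to an inclusion $\O_X\subset\shN^\vee$, whose
cokernel has rank zero. For $x\in S$, projection to the last summand gives a
surjection
$$
(\shE')^\vee_\bx\simeq R_x^{\oplus r-1}\oplus\shN^\vee_\bx
\lra(\shN^\vee/\O_X)_\bx
$$
with kernel $R_x^{\oplus r}$. Proposition \ref{transformation}, applied to
$\shT=\shN^\vee/\O_X$, yields a twisted subsheaf $\shF\subset(\shE')^\vee$ with
$\shF_\bx\simeq R_x^{\oplus r}$ for all $x\in S$, as required.
\end{proof}

\begin{remark}
Separatedness enters only through (d), and the example in \cite{EHKV} shows
that it cannot be dropped. The finite order of $\alpha$ serves only to untwist
the determinant. Geometric normality, as opposed to normality, serves only to
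pass to $\bar{k}$.
\end{remark}

\section{Nonfree vector bundles}

In \cite{Schroeer 2001} Theorem 4.1, Azumaya algebras are used to produce
nonfree vector bundles on proper normal surfaces. Schr\"oer and Vezzosi later
proved a stronger result (\cite{SV} Thm.\ 1.1). For completeness, here is a
direct argument for the original statement. It is a variant of Serre's
construction and is independent of the preceding sections.

\begin{theorem}
On a proper normal surface $X$ over a field $k$, some vector bundle of rank two
is not free.
\end{theorem}

\begin{proof}
We may assume that $X$ is integral. Choose a regular closed point $y\in X$, and
set $U=X-\{y\}$. In the exact sequence
$$
H^1(U,\O_U)\lra H^2_{\{y\}}(X,\O_X)\lra H^2(X,\O_X),
$$
the middle term is the top local cohomology of a two-dimensional regular local
ring, so it has infinite dimension over $k$. The right term has finite
dimension. Hence $H^1(U,\O_U)\neq0$, and there is a nonsplit extension
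$$
0\lra\O_U\lra\shV\lra\O_U\lra0.
$$
By normality, $\Gamma(U,\O_U)=\Gamma(X,\O_X)$, which is a field. So every
surjection $\O_U^{\oplus2}\ra\O_U$ splits, and $\shV$ cannot be free. The
double dual of a coherent extension of $\shV$ to $X$ is free at the regular
point $y$ and restricts to $\shV$ on $U$. It is therefore a nonfree vector
bundle of rank two.
\end{proof}

\end{document}
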